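# Braided quantum symmetries of graph C\*-algebras from a trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Bhattacharjee, Joardar and Roy that a graph C\*-algebra has a universal braided compact quantum group of linear symmetries preserving its KMS state. A trace identity shows that every linear state-preserving \*-homomorphism has an invertible coefficient matrix. The universal such homomorphism is therefore automatically a quantum group action. The proof uses no free unitary quantum group, bosonization, Haar state or representation theory. We also show by counterexamples that two conventions used tacitly in the original proof cannot be omitted from the statement.

## 1. Introduction

Let $E=(E^0,E^1,r,s)$ be a finite directed graph without sinks, with edges $e_1,\dots,e_n$. Let $S_i$ and $P_v$ be the edge partial isometries and vertex projections of $C^*(E)$, so that
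$$S_i^*S_j=\delta_{ij}P_{r(e_i)},\qquad P_v=\sum_{s(e_i)=v}S_iS_i^* .$$
Fix $\zeta\in\mathbb T$ and $d_1,\dots,d_n\in\mathbb Z$, and let $\mathbb T$ act by $\gamma_z(S_i)=z^{d_i}S_i$. As in [BJR], the KMS state is a state $\tau$ such that, for all paths $\mu,\nu$,
$$\tau(S_\mu S_\nu^*)=\delta_{\mu\nu}\,\rho^{-|\mu|}\,\tau(P_{r(\mu)}),\tag{1}$$
where $\rho$ is the spectral radius of the vertex matrix.

**Theorem A** ([BJR, Theorems 1.1 and 3.20]). *Let $\tau$ be such a state, with $\tau(P_v)>0$ for all $v$. There is a universal braided compact quantum group acting linearly and faithfully on $C^*(E)$ and preserving $\tau$.*

### Two points about the statement

Theorem A is the statement that the proof in [BJR] addresses. It makes two things explicit.

* **Positivity.** The condition $\tau(P_v)>0$ is asserted in [BJR] just before Proposition 3.12 and used from then on, but it is not listed as a hypothesis. It is listed in the unbraided statement in [JM3, §2.3].
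* **Faithfulness.** We call a linear action faithful if its matrix coefficients generate the C\*-algebra of the quantum group. This is the usual notion, and it is how the word is used in [BJR, Corollary 3.19 and Proposition 4.3]. The wording of [BJR, Definition 3.7(3)], which allows only slices by $\mathbb T$-invariant states, is more restrictive.

Section 5 shows that the theorem is false if positivity is dropped, and also false if that wording is taken literally. No proof can cover either reading.

### Previous work

Universal quantum symmetry groups go back to Wang [Wa]. Roy [R] treated finite spaces in the braided setting. The unbraided case of Theorem A is due to Joardar and Mandal [JM1, JM2].

The only proof of the braided case known to me is that of [BJR]. It has three main ingredients:

1. the braided free unitary quantum group $U^+_\zeta(F)$, for whose construction it refers to Habbestad and Neshveyev [HN];
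2. bosonization and the theory of ordinary compact quantum groups, which turn one-sided inverses of coefficient matrices into two-sided ones [BJR, Proposition 3.13];
3. an auxiliary category in which invariance of $\tau$ is replaced by quadratic relations, so that invariance on all of $C^*(E)$ has to be recovered afterwards.

### What is new

We remove all three ingredients. Lemma 1 proves two-sided invertibility by a direct computation, before any comultiplication exists. We can then work with all linear state-preserving homomorphisms at once, and no defining relation ever has to be checked for the coproduct or the action.

The other steps are standard, and are proved in full below. Obtaining the coproduct from the universal property follows Sołtan [So]. The density argument of Lemma 2 is the one in [KMRW, §4].

The proof does not use the graph, and gives a more general result.

**Theorem B.** *Let $B$ be a unital C\*-algebra with a continuous $\mathbb T$-action, generated by homogeneous elements $S_1,\dots,S_n$ of degrees $d_1,\dots,d_n$. Let $\tau$ be a $\mathbb T$-invariant state with*
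$$\tau(S_i^*S_j)=\delta_{ij}a_i,\qquad \tau(S_iS_j^*)=\delta_{ij}b_i,\qquad a_i,b_i>0.\tag{2}$$
*Then there is a universal braided compact quantum group acting linearly and faithfully on $B$ and preserving $\tau$.*

Theorem A is a special case. The $S_i$ generate $C^*(E)$ because $E$ has no sinks. Formula (1) shows that $\tau$ is $\mathbb T$-invariant, and (2) holds with $a_i=\tau(P_{r(e_i)})$ and $b_i=a_i/\rho$.

## 2. Definitions

All C\*-algebras, subalgebras and \*-homomorphisms are unital. A *$\mathbb T$-algebra* is a C\*-algebra with a continuous action $\gamma$ of $\mathbb T$. A *morphism* is an equivariant \*-homomorphism. An element $x$ has degree $k$ if $\gamma_z(x)=z^kx$ for all $z$. Square brackets denote closed linear span, and $\otimes$ is the minimal tensor product.

### The braided tensor product

We recall the definition from [KMRW, §3], with the sign convention of [BJR]. Let $R$ be the universal C\*-algebra generated by unitaries $U,V$ with $VU=\zeta UV$. Two $\mathbb T$-algebras $X,Y$ embed in $R\otimes X\otimes Y$ by maps given on homogeneous elements by
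$$j_1(x)=U^{\deg x}\otimes x\otimes1,\qquad j_2(y)=V^{\deg y}\otimes1\otimes y .$$
One sets $X\boxtimes Y=[j_1(X)j_2(Y)]$, with the diagonal action. For morphisms, $\phi\boxtimes\psi$ is the restriction of $\mathrm{id}\otimes\phi\otimes\psi$. This is an associative monoidal product on $\mathbb T$-algebras [MRW].

We omit $j_1,j_2$ when no confusion can arise. For homogeneous $x\in X$ and $y\in Y$ we then have
$$yx=\zeta^{\deg x\,\deg y}\,xy,\qquad Yx=xY,\qquad Xy=yX.\tag{3}$$

Three facts are inherited directly from $\otimes$.

**(F1)** If $x_1,\dots,x_n\in X$ are homogeneous and linearly independent, then $\sum_i x_iy_i$ determines the elements $y_i\in Y$. To see this, apply $\mathrm{id}\otimes f_k\otimes\mathrm{id}$, where $f_k\in X^*$ satisfies $f_k(x_i)=\delta_{ki}$.

**(F2)** If morphisms $\pi_\lambda:Y\to Y_\lambda$ are jointly injective, so are the morphisms $\mathrm{id}_X\boxtimes\pi_\lambda$. This holds because $\otimes$ can be computed in any faithful representations.

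**(F3)** If $\tau$ is an invariant state on $X$, then $\mathrm{id}\otimes\tau\otimes\mathrm{id}$ restricts to a bounded map $\hat\tau=\tau\boxtimes\mathrm{id}:X\boxtimes Y\to\mathbb C\boxtimes Y=Y$ with
$$\hat\tau(yxy')=\tau(x)\,yy'\qquad(x\in X,\ y,y'\in Y).$$
This holds because $\tau$ vanishes in nonzero degrees.

### Quantum groups and actions

A *braided compact quantum group* is a $\mathbb T$-algebra $A$ with a coassociative morphism $\Delta:A\to A\boxtimes A$ satisfying the cancellation laws
$$[\Delta(A)j_1(A)]=[\Delta(A)j_2(A)]=A\boxtimes A.$$
An *action* on $B$ is a morphism $\eta:B\to B\boxtimes A$ such that $(\eta\boxtimes\mathrm{id})\eta=(\mathrm{id}\boxtimes\Delta)\eta$ and the Podleś condition $[\eta(B)A]=B\boxtimes A$ holds.

Let $B$ and $\tau$ be as in Theorem B. A *family* over an arbitrary $\mathbb T$-algebra $A$ is a morphism $\eta:B\to B\boxtimes A$ which is linear and preserves $\tau$. That is,
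$$\eta(S_j)=\sum_iS_iq_{ij}\quad\text{for some }q\in M_n(A),\qquad \hat\tau(\eta(x))=\tau(x)1\quad(x\in B).$$
The family is *faithful* if the $q_{ij}$ generate $A$.

A linear, faithful, $\tau$-preserving action $\alpha$ of $(Q,\Delta)$ is *universal* if, for every such action $\eta$ of any $(A,\Delta_A)$, there is a unique morphism $\phi:Q\to A$ that intertwines the coproducts and satisfies $(\mathrm{id}\boxtimes\phi)\alpha=\eta$.

By (2), the $S_i$ are linearly independent. So by (F1) a family determines its matrix $q$, and equivariance gives $\deg q_{ij}=d_j-d_i$. Taking adjoints and using (3), we get
$$\eta(S_j^*)=\sum_iS_i^*p_{ij},\qquad p_{ij}=\zeta^{d_i(d_j-d_i)}q_{ij}^* .\tag{4}$$
The proof uses only that these phases have modulus one.

## 3. Proof of Theorem B

**Lemma 1.** *Put $a=\operatorname{diag}(a_i)$ and $b=\operatorname{diag}(b_i)$. For every family, the matrices $u=a^{1/2}qa^{-1/2}$ and $v=b^{1/2}pb^{-1/2}$ are unitary.*

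*Proof.* Apply $\hat\tau$ to
$$\eta(S_i^*S_j)=\sum_{k,l}q_{ki}^*S_k^*S_lq_{lj},\qquad \eta(S_iS_j^*)=\sum_{k,l}p_{ki}^*S_kS_l^*p_{lj}.$$
This gives $q^*aq=a$ and $p^*bp=b$, that is, $u^*u=v^*v=1$.

Put $c_i=b_i/a_i$. Since $p_{ki}^*p_{ki}=q_{ki}q_{ki}^*$, we have
$$c_k\,u_{ki}u_{ki}^*=\frac{b_k}{a_i}\,q_{ki}q_{ki}^*=c_i\,v_{ki}^*v_{ki}.$$
Summing over $i$ and $k$ gives the trace identity
$$\sum_kc_k(uu^*)_{kk}=\sum_ic_i(v^*v)_{ii}=\sum_ic_i\,1 .$$
Thus the projection $e=1-uu^*$ satisfies $\sum_kc_ke_{kk}=0$. As $c_k>0$ and $e_{kk}=\sum_le_{lk}^*e_{lk}$, we get $e=0$. So $u$ is unitary. Replacing each $S_i$ by $S_i^*$ exchanges $u$ and $v$, so $v$ is unitary too. ∎

**Lemma 2.** *Let $\phi:Z\to X\boxtimes Y$ be a morphism and put $M=[\phi(Z)Y]$. If $M$ contains a set of homogeneous generators of $X$ and their adjoints, then $M=X\boxtimes Y$. The same holds with the roles of $X$ and $Y$ exchanged.*

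*Proof.* We have $1\in M$ and $\phi(Z)MY\subseteq M$. If $x,x'\in X\cap M$ and $x'$ is homogeneous, then (3) gives
$$xx'\in[\phi(Z)Yx']=[\phi(Z)x'Y]\subseteq M.$$
So $M$ contains all words in the generators and their adjoints. It therefore contains $X$, and hence $[XY]$. The other case is identical. ∎

**Step 1: the universal family.** The algebra of a faithful family is separable. We can therefore choose a set $(A_\lambda,\eta_\lambda)$ of representatives of all faithful families up to isomorphism. It includes the trivial family over $\mathbb C$.

By Lemma 1, $\|q^\lambda_{ij}\|\le(a_j/a_i)^{1/2}$ for all $\lambda$. Let $Q\subseteq\prod_\lambda A_\lambda$ be the C\*-algebra generated by the elements $q_{ij}=(q_{ij}^\lambda)_\lambda$. These are homogeneous, so the coordinatewise $\mathbb T$-action preserves $Q$ and is continuous on it. Let $\pi_\lambda:Q\to A_\lambda$ be the coordinate maps.

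By (F2), the maps $\mathrm{id}\boxtimes\pi_\lambda$ embed $B\boxtimes Q$ in $\prod_\lambda(B\boxtimes A_\lambda)$. The \*-homomorphism $\alpha=(\eta_\lambda)_\lambda$ sends each generator $S_j$ to $\sum_iS_iq_{ij}$, which lies in $B\boxtimes Q$ and has degree $d_j$. So $\alpha$ is a morphism $B\to B\boxtimes Q$. It preserves $\tau$, because $\pi_\lambda\hat\tau\alpha=\hat\tau\eta_\lambda=\tau(\cdot)1$ for all $\lambda$. Thus $\alpha$ is a faithful family. It has the following property.

> **(U)** For every family $\eta$ over any $A$, there is a unique morphism $\phi:Q\to A$ with $(\mathrm{id}\boxtimes\phi)\alpha=\eta$.

Indeed, $\eta$ is a faithful family over the subalgebra generated by its coefficients, so one of the $\pi_\lambda$ provides $\phi$. It is unique because $\phi(q)$ must be the matrix of $\eta$.

**Step 2: the coproduct.** For $w\in M_n(Q)$ write $w_1=j_1(w)$ and $w_2=j_2(w)$ in $M_n(Q\boxtimes Q)$. The morphism
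$$(\alpha\boxtimes\mathrm{id})\alpha:B\to B\boxtimes(Q\boxtimes Q)$$
is linear, with matrix $q_1q_2$. It preserves $\tau$ because $\hat\tau\circ(\alpha\boxtimes\mathrm{id})=j_2\circ\hat\tau$: both sides send $xy$ to $\tau(x)j_2(y)$ for $x\in B$ and $y\in Q$.

By (U) there is a morphism $\Delta:Q\to Q\boxtimes Q$ with
$$(\mathrm{id}\boxtimes\Delta)\alpha=(\alpha\boxtimes\mathrm{id})\alpha .$$
Evaluating at $S_j$ and at $S_j^*$, and using (F1), gives
$$\Delta(q)=q_1q_2,\qquad\Delta(p)=p_1p_2.\tag{5}$$
Both $(\Delta\boxtimes\mathrm{id})\Delta$ and $(\mathrm{id}\boxtimes\Delta)\Delta$ send $q$ to $q_1q_2q_3$, so $\Delta$ is coassociative.

**Step 3: the density conditions.** By Lemma 1, $q$ and $p$ are invertible. Hence
$$S_j=\sum_i\alpha(S_i)(q^{-1})_{ij},\qquad S_j^*=\sum_i\alpha(S_i^*)(p^{-1})_{ij},$$
and Lemma 2 gives the Podleś condition. For $w\in\{q,p\}$, (5) gives
$$w_1=\Delta(w)\,w_2^{-1},\qquad w_2^*=\Delta(w^*)\,(w_1^*)^{-1}.$$
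Up to phases, the entries of $q$ and $p$ together are the generators of $Q$ and their adjoints. The same is true of $q^*$ and $p^*$. So Lemma 2 gives both cancellation laws. Thus $(Q,\Delta)$ is a braided compact quantum group, and $\alpha$ is a linear, faithful, $\tau$-preserving action.

**Step 4: universality.** Let $\eta$ be a linear $\tau$-preserving action of $(A,\Delta_A)$, and let $\phi$ be the unique morphism given by (U). The matrix of $\eta$ is $\phi(q)$, so the action identity for $\eta$ gives
$$\Delta_A(\phi(q))=\phi(q)_1\phi(q)_2=(\phi\boxtimes\phi)\Delta(q).$$
Hence $\phi$ intertwines the coproducts. This proves Theorem B, and with it Theorem A. ∎

## 4. Two consequences

The second theorem of [BJR] also has a short proof. By definition, $C(U_\zeta^+(n))$ is the universal C\*-algebra generated by the entries of a matrix $q$ such that $q$ and the matrix $p$ of (4) are unitary. It has $\deg q_{ij}=d_j-d_i$ and coproduct $q\mapsto q_1q_2$.

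**Corollary C** ([BJR, Theorem 1.2]). *For the Cuntz algebra $\mathcal O_n$ with its KMS state, the universal quantum group is $U_\zeta^+(n)$.*

*Proof.* By (U) and (5), it suffices to show that a matrix $q\in M_n(A)$ with $\deg q_{ij}=d_j-d_i$ comes from a family exactly when $q$ and $p$ are unitary. Necessity is Lemma 1, since $a_i=1$ and $b_i=1/n$.

Conversely, suppose that $q$ and $p$ are unitary. The Cuntz relations say that the row $S=(S_1,\dots,S_n)$ is unitary. Then $Sq$ is unitary too, so $\eta(S)=Sq$ defines a morphism. It remains to check that $\hat\tau\eta(x)=\tau(x)1$ for $x=S_\mu S_\nu^*$.

If $|\mu|\ne|\nu|$, both sides vanish, by (1) and the linear form of $\eta$. For equal lengths we use induction, starting from $x=1$. We have
$$\hat\tau(S_k\,\xi\,S_l^*)=\frac{\delta_{kl}}{n}\,\gamma_{\zeta^{-d_l}}(\hat\tau(\xi))\qquad(\xi\in\mathcal O_n\boxtimes A),$$
as (1) and (3) show on elements $\xi=xy$ with $y\in A$ homogeneous. So if $\hat\tau\eta(x)=\tau(x)1$, then
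$$\hat\tau\eta(S_ixS_j^*)=\sum_{k,l}p_{ki}^*\,\hat\tau(S_k\eta(x)S_l^*)\,p_{lj}=\frac{\tau(x)}n(p^*p)_{ij}=\tau(S_ixS_j^*)1 .$$
This completes the induction. ∎

**Finite quantum spaces.** Let $B$ be finite-dimensional and $\tau$ a faithful invariant state. Distinct spectral subspaces of $B$ are orthogonal for both inner products $\tau(x^*y)$ and $\tau(yx^*)$. Diagonalizing the two simultaneously on each spectral subspace gives a homogeneous basis of $B$ satisfying (2). Linearity is then automatic, and Theorem B applies.

For the trivial $\mathbb T$-action, (U) identifies $Q$ with Sołtan's quantum semigroup of all $\tau$-preserving maps. That semigroup is therefore a compact quantum group, as conjectured in [So, §7].

## 5. The two conventions are necessary

This section is not used in the proofs above.

Call an action *strictly faithful* if the slices $\hat f(\eta(x))$, for $x\in B$ and $\mathbb T$-invariant states $f$, generate $A$. This is the literal wording of [BJR, Definition 3.7(3)]. These slices lie in the C\*-algebra generated by the $q_{ij}$, so strict faithfulness implies faithfulness. If all $d_i=0$, every state is invariant and the two notions agree.

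In both examples below all the $d_i$ are equal. The $q_{ij}$ then have degree zero, so a braided compact quantum group acting linearly and faithfully is an ordinary compact quantum group.

**Proposition D.** *Let $E$ have two vertices, with three loops at one, two loops at the other, and no other edges. Let all $d_i=0$. Then the KMS state exists, but there is no universal object, for either notion of faithfulness.*

*Proof.* Here $C^*(E)=\mathcal O_3\oplus\mathcal O_2$ and $\rho=3$. The unique state satisfying (1) is the KMS state of $\mathcal O_3$, extended by zero on $\mathcal O_2$.

We use Woronowicz's theorem that, for a finite-dimensional unitary representation $u$ of a compact quantum group, the matrix $\bar u=(u_{ij}^*)$ is invertible [Wo2].

For $0<t<1$, let $u_t$ be the fundamental unitary of $SU_t(2)$ [Wo1]. The matrix $1_3\oplus u_t$ defines a linear faithful action on $C^*(E)$. It is trivial on $\mathcal O_3$ and is the action of [KNW] on $\mathcal O_2$; the Podleś condition follows as in Step 3. It preserves $\tau$, since $\tau$ vanishes on $\mathcal O_2$.

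In the standard representation of $C(SU_t(2))$ on $\ell^2(\mathbb N_0)$,
$$u_t=\begin{pmatrix}W&-tN\\N&W^*\end{pmatrix},\qquad We_k=\sqrt{1-t^{2k}}\,e_{k-1},\qquad Ne_k=t^ke_k .$$
Thus $\bar u_t$ sends the vector $(0,e_0)$ to $(-te_0,0)$, and so $\|\bar u_t^{-1}\|\ge1/t$.

Suppose that a universal object $(A,\Delta)$ exists, with matrix $q$. Let $u$ be the lower right $2\times2$ block of $q$. Let $A'$ be the quotient of $A$ by the relations
$$q=1_3\oplus u,\qquad u^*u=uu^*=1.$$
Each morphism $A\to C(SU_t(2))$ given by universality factors through $A'$ and sends $u$ to $u_t$.

Matrices satisfying these relations are closed under products, and $\Delta(q)=q_1q_2$. So $\Delta$ descends to $A'$, as do the cancellation laws. Hence $A'$ is a compact quantum group with unitary representation $u$, and $\bar u$ is invertible in $M_2(A')$. This gives $\|\bar u^{-1}\|\ge\|\bar u_t^{-1}\|\ge1/t$ for all $t\in(0,1)$, which is impossible. ∎

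**Proposition E.** *For $\mathcal O_2$ with $d_1=d_2=1$, there is no universal object among strictly faithful linear actions preserving the KMS state.*

*Proof.* Let $\mathbb Z/2$ act by the matrix $\operatorname{diag}(1,-1)$, or by $\operatorname{diag}(-1,1)$. Both actions preserve $\tau$. Put $T=(S_1+S_2)/\sqrt2$. Then $f(x)=\tau(T^*xT)$ is an invariant state with $f(S_1S_2^*)=\frac12$. For either action, $\hat f(\eta(S_1S_2^*))$ is half the nontrivial character of $\mathbb Z/2$. So both actions are strictly faithful.

A universal object $(A,\Delta,\eta)$ with matrix $q$ would therefore have characters $\chi_1,\chi_2$ with
$$\chi_1(q)=\operatorname{diag}(1,-1),\qquad\chi_2(q)=\operatorname{diag}(-1,1).$$
The characters $\varepsilon_+=(\chi_1\otimes\chi_1)\Delta$ and $\varepsilon_-=(\chi_1\otimes\chi_2)\Delta$ satisfy $\varepsilon_\pm(q)=\pm1_2$. So they are distinct, and $(\mathrm{id}\boxtimes\varepsilon_\pm)\eta=\gamma_{\pm1}$. For every invariant state $g$ and every $x\in\mathcal O_2$,
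$$\varepsilon_\pm(\hat g(\eta(x)))=g(\gamma_{\pm1}(x))=g(x).$$
Two distinct characters thus agree on all the slices, so the slices do not generate $A$. This contradicts strict faithfulness. ∎
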